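# A short proof of the Camliyurt–Kukavica bound on the vanishing order of parabolic solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camliyurt and Kukavica proved that periodic solutions of $\partial_tu-\Delta u=w\cdot\nabla u+vu$ vanish to order at most $C(\|w\|_\infty^2+\|v\|_\infty^{2/3})$. We give a short, self-contained proof that uses only the energy identity and one differentiation of a Dirichlet quotient. It also gives an explicit constant.

## 1. The theorem

Let $\Omega=[-\pi,\pi]^n$, and let $I$ be an open interval containing $[T_0,T_0+T]$. As in [CK], let $u$ be $\Omega$-periodic in $x$, with $u,\nabla u,\nabla^2u,\partial_tu$ bounded on $\mathbb R^n\times I$. Assume that

$$
\partial_tu-\Delta u=w\cdot\nabla u+vu,\qquad |w_j|\le M_1,\quad |v|\le M_0, \tag{1}
$$

and that the Dirichlet quotients are defined (so $u(\cdot,t)\not\equiv0$) and satisfy

$$
\frac{\|\nabla u(\cdot,t)\|_{L^2(\Omega)}^2}{\|u(\cdot,t)\|_{L^2(\Omega)}^2}\le q_0,\qquad t\in[T_0,T_0+T]. \tag{2}
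$$

Write $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$. The order of vanishing $O_{(x_0,t_0)}(u)$ is the supremum of the integers $d$ such that $\|u\|_{L^2(Q_r(x_0,t_0))}=\mathcal O(r^{d+(n+2)/2})$ as $r\to0$. (The word "smallest" in the definition in [CK] is a slip for "largest".)

**Theorem.** *Put*

$$
K=8+\frac2T+\sqrt{q_0}+nM_1^2+M_0^{2/3}.
$$

*For every $(x_0,t_0)\in\Omega\times[T_0+T/2,T_0+T]$ and all sufficiently small $r>0$,*

$$
\|u\|_{L^2(Q_r(x_0,t_0))}\ge r^{200nK}.
$$

*In particular, $O_{(x_0,t_0)}(u)\le200nK$.*

In [CK] it is assumed that $M_0,M_1\ge1$. In that case we obtain

$$
O_{(x_0,t_0)}(u)\le C\,(M_1^2+M_0^{2/3}),\qquad C=200n\,(8+n+2/T+\sqrt{q_0}),
$$

which is their main result, Theorem 2.1, at full strength. Any other period reduces to $2\pi$ by parabolic scaling.

## 2. Previous work and what is new

For elliptic equations, the bound $C\|v\|_\infty^{2/3}$ is due to Bourgain and Kenig [BK]. The exponent $2/3$ goes back to Meshkov.

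The parabolic theorem is due to [CK], whose proof has five stages:

1. Select a favourable centre for a Gaussian weight.
2. Move that centre to $x_0$ by a Galilean transformation, which creates a large drift.
3. Control a frequency function modified to accommodate the drift.
4. Use the spectrum of the Hermite operator to show that this frequency converges to a half-integer.
5. Identify the limit with half the vanishing order, using the Alessandrini–Vessella theorem on approximation by caloric polynomials.

Kukavica and Le [KL] extended this method to unbounded coefficients. Zhu [Z] obtained related bounds on compact manifolds through Carleman estimates and three-cylinder inequalities.

**What is new.** The proof below removes stages 1, 2, 4 and 5, and reduces stage 3 to completing a square. It keeps the Gaussian centred at $x_0$ and works on a time interval of length $1/K$. There, crude pointwise bounds on the Gaussian show that the *time average* of the frequency is $\mathcal O(K)$, and this is enough. No unique continuation theorem is quoted, and the order is not assumed to be finite. The resulting bound is explicit, with additive dependence on $1/T$ and $\sqrt{q_0}$. The power of $q_0$ is optimal (Section 4).

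**Borrowed ideas.** The Gaussian frequency is due to Poon [P] and Kurata, and similarity variables are also used in [CK]. The Dirichlet quotient computation is classical [AN, BT]. Bounding a frequency by integrating its monotonicity in time is an idea I know from work on doubling and observability [EFV, PW].

I had no access to the literature while writing. References other than [CK] are from memory, and the claim of simplicity is relative to the proofs I know.

## 3. Proof

Translate so that $(x_0,t_0)=(0,0)$. By periodicity, this does not change norms over $\Omega$. Put

$$
b=1/K,\qquad a=b/e,\qquad f=\partial_tu-\Delta u.
$$

Since $b\le T/2$, hypotheses (1) and (2) give, for $-b\le t\le0$,

$$
|f|\le K^{1/2}|\nabla u|+K^{3/2}|u|,\qquad \|\nabla u\|_{L^2(\Omega)}\le K\|u\|_{L^2(\Omega)}. \tag{3}
$$

We study the positive function

$$
J(s)=\int_{\mathbb R^n}u(x,-s)^2\,e^{-|x|^2/(4s)}\,dx,\qquad 0<s\le b.
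$$

### Step 1. Comparing $J(a)$ and $J(b)$

Let $E(s)=\int_\Omega u(x,-s)^2\,dx$. Integration by parts and (3) give

$$
E'=2\int_\Omega\big(|\nabla u|^2-uf\big)\,dx\le2(K^2+2K^{3/2})E\le4K^2E,
$$

so $E(b)\le e^{4K}E(a)$.

We have $|x|\ge\pi|k|$ on the cell $2\pi k+\Omega$, and $|x|^2\le n\pi^2$ on $\Omega$. Hence

$$
J(b)\le E(b)\sum_{k\in\mathbb Z^n}e^{-\pi^2|k|^2/4}\le2^nE(b),
\qquad
J(a)\ge e^{-n\pi^2/(4a)}E(a)\ge e^{-7nK}E(a).
$$

Combining these three bounds,

$$
J(b)\le e^{12nK}J(a). \tag{4}
$$

### Step 2. A power lower bound for $J$

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R^n,e^{-|y|^2/4}dy)$. Define

$$
U(y,s)=s^K u(\sqrt s\,y,-s),\qquad A=K-\Delta+\tfrac12\,y\cdot\nabla .
$$

Integration by parts gives $\langle Ag,h\rangle=K\langle g,h\rangle+\langle\nabla g,\nabla h\rangle$, so $A$ is symmetric. Set

$$
H(s)=\|U\|^2=s^{2K-n/2}J(s),\qquad N(s)=\frac{\langle AU,U\rangle}{H}\ge K\ge8 .
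$$

These functions are locally Lipschitz and can be differentiated in the usual way for almost every $s$. The routine justification is given after Step 3.

By the chain rule,

$$
sU'=AU+F,\qquad F=-s^{K+1}f(\sqrt s\,y,-s),
$$

where the prime denotes $\partial_s$. By (3), $|F|\le(Ks)^{1/2}|\nabla U|+K^{3/2}s|U|$. Since $Ks\le1$, it follows that

$$
\|F\|^2\le2Ks\big(\|\nabla U\|^2+K\|U\|^2\big)=2Ks\,NH. \tag{5}
$$

This is the estimate that dictates the powers $M_1^2$ and $M_0^{2/3}$ in $K$. It has two consequences.

First, $sH'=2NH+2\langle F,U\rangle$. By (5) and $N\ge8$, we have $2|\langle F,U\rangle|\le2\sqrt{2N}\,H\le NH$. Thus

$$
N\le\frac{sH'}{H}\le3N. \tag{6}
$$

Second, $R=AU-NU$ is orthogonal to $U$, and $sU'=R+NU+F$. The quotient rule and (5) give

$$
sHN'=2\langle R,sU'\rangle=2\langle R,R+F\rangle
=2\big\|R+\tfrac12F\big\|^2-\tfrac12\|F\|^2\ge-Ks\,NH.
$$

So $e^{Ks}N(s)$ is nondecreasing, and therefore

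$$
N(s)\le e\,N(\sigma)\qquad\text{for }0<s\le\sigma\le b. \tag{7}
$$

Now average (7) over $\sigma\in[a,b]$ with respect to $d\sigma/\sigma$, which has total mass one. Using both halves of (6), and then (4), we obtain for almost every $s\le a$

$$
\frac{sH'(s)}{H(s)}\le3N(s)\le3e\int_a^bN(\sigma)\,\frac{d\sigma}{\sigma}
\le3e\log\frac{H(b)}{H(a)}\le3e\,(2K+12nK)\le120nK.
$$

Integrating from $s$ to $a$ gives $H(s)\ge H(a)(s/a)^{120nK}$. Since $J=s^{n/2-2K}H\ge s^{nK}H$, there is $c>0$ such that

$$
J(s)\ge c\,s^{121nK},\qquad 0<s\le a. \tag{8}
$$

### Step 3. Removing the Gaussian

Let $0<s<r^3\le a$. For $|x|\ge r$ we have $e^{-|x|^2/(4s)}\le e^{-1/(8r)}e^{-|x|^2/8}$. Since $u$ is bounded,

$$
\int_{B_r}u(x,-s)^2\,dx\ge J(s)-C'e^{-1/(8r)},
$$

with $C'$ independent of $r$ and $s$. Integrate over $s\in(0,r^3)\subset(0,r^2)$ and use (8). For some $c'>0$ independent of $r$,

$$
\|u\|_{L^2(Q_r(0,0))}^2\ge c'\,r^{363nK+3}-C'e^{-1/(8r)} .
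$$

Since $363nK+3<400nK$, the right side exceeds $r^{400nK}$ for all small $r$. This is the asserted bound.

### Justification of the derivatives in Step 2

The function $u$ is Lipschitz in $(x,t)$. By continuity, its $W^{2,\infty}$ bound in $x$ passes from almost every $t$ to every $t$. Thus $|U'|+|AU|$ is bounded by a multiple of $1+|y|$, locally uniformly in $s\in(0,b]$.

Consequently $U$ is a locally Lipschitz curve in the weighted $L^2$ space, and so is differentiable almost everywhere. The curve $AU$ is locally bounded in that space and continuous in the sense of distributions, hence weakly continuous. By the symmetry of $A$, the function $D=\langle AU,U\rangle$ satisfies

$$
D(\sigma)-D(s)=\big\langle AU(\sigma)+AU(s),\,U(\sigma)-U(s)\big\rangle .
$$

So $D$ is locally Lipschitz, and $D'=2\langle AU,U'\rangle$ almost everywhere. Likewise $H$ is locally Lipschitz, with $H'=2\langle U,U'\rangle$. Since $H>0$, both $N=D/H$ and $\log H$ are locally Lipschitz, so the differential inequalities above may be integrated. This completes the proof. $\qquad\blacksquare$

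## 4. Two complements

**The whole-space theorem.** The same argument proves Theorem 6.1 of [CK]. Drop periodicity, assume (2) with norms over $\mathbb R^n$, and suppose that

$$
\int_{\mathbb R^n}u(x,t)^2\,dx\le M\int_{B_1}u(x,t)^2\,dx,\qquad t\in[T_0,T_0+T].
$$

Then the Theorem holds at $x_0=0$, with $\log M$ added to $K$.

Indeed, periodicity was needed only to translate $x_0$ and to prove (4). Define $E$ by integrating over $\mathbb R^n$. The hypotheses give $u\in L^\infty_tH^1_x$ and $\partial_tu\in L^\infty_tH^{-1}_x$, so the energy identity holds and again yields $E(b)\le e^{4K}E(a)$. Therefore

$$
J(b)\le E(b)\le e^{4K}E(a)\le e^{4K}Me^{1/(4a)}J(a)\le e^{6K}J(a).
$$

This implies (4), and Steps 2 and 3 are unchanged.

**The power of $q_0$ is optimal.** Let $u$ be the solution of the heat equation that is a trigonometric polynomial in $x_1$ and satisfies $u(x,t_0)=\sin^kx_1$. Its frequencies have modulus at most $k$, so (2) holds with $q_0=k^2$. Whenever $j+2l<k$,

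$$
\partial_t^l\partial_1^ju(0,t_0)=\partial_1^{j+2l}u(0,t_0)=0 .
$$

Taylor's formula then gives $O_{(0,t_0)}(u)\ge k=\sqrt{q_0}$.

## References

These are cited for credit only. The proof uses no result from them.

- **[AN]** S. Agmon and L. Nirenberg, *Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space*, Comm. Pure Appl. Math. 20 (1967).
- **[BK]** J. Bourgain and C. Kenig, *On localization in the continuous Anderson–Bernoulli model in higher dimension*, Invent. Math. 161 (2005).
- **[BT]** C. Bardos and L. Tartar, *Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines*, Arch. Rational Mech. Anal. 50 (1973).
- **[CK]** G. Camliyurt and I. Kukavica, *Quantitative unique continuation for a parabolic equation*, arXiv, November 2017.
- **[EFV]** L. Escauriaza, F. J. Fernández and S. Vessella, *Doubling properties of caloric functions*, Appl. Anal. 85 (2006).
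- **[KL]** I. Kukavica and Q. Le, *On quantitative uniqueness for parabolic equations*, J. Differential Equations 341 (2022).
- **[P]** C.-C. Poon, *Unique continuation for parabolic equations*, Comm. Partial Differential Equations 21 (1996).
- **[PW]** K. D. Phung and G. Wang, *Quantitative unique continuation for the semilinear heat equation in a convex domain*, J. Funct. Anal. 259 (2010).
- **[Z]** J. Zhu, *Quantitative uniqueness of solutions to parabolic equations*, J. Funct. Anal. 275 (2018).
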